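\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathfrak M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sect}[1]{\par\vspace{6mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\newcommand{\subsect}[1]{\par\vspace{3mm}\noindent{\em #1}\par\nopagebreak\vspace{1mm}}
\newenvironment{stat}[1]{\par\vspace{3mm}\noindent{\sc #1}\ \it}{\par\vspace{3mm}}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\vspace{3mm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\em Complete families of vector bundles on surfaces}

\vspace{5mm}

\begin{quote}{\small
A complete family of semistable rank two bundles of discriminant $\Delta$
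on a polarised surface has at most $2\Delta+\kappa\sqrt{\Delta}+O(1)$ moduli,
where $\kappa$ is an explicit invariant of the polarisation. The estimate is
attained on every surface of Picard number at least two. This answers a
question of O'Grady in rank two.}
\end{quote}

Let $S$ be a smooth connected complex projective surface with canonical class
$K$ and an ample divisor $H$. The discriminant of a torsion free sheaf $E$ of
rank $r$ on $S$ is
$$\Delta(E)=c_2(E)-\frac{r-1}{2r}\,c_1(E)^2 .$$
The Gieseker semistable sheaves with given rank $r$, determinant $\Lambda$ and
discriminant $\Delta$ have a projective moduli space $\M$, of expected dimension
$2r\Delta-(r^2-1)\chi(\cO_S)$. Its {\em boundary} consists of the points that
can be represented by a sheaf which is not locally free. Let $\M^\circ$ denote
the complement of the boundary.

In 1990, Donaldson [Do] showed that in rank two the moduli spaces have the
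expected dimension once $\Delta$ is large. In 1996, Gieseker and Li [GL] and
O'Grady [O1] obtained this in every rank, together with irreducibility.
O'Grady's proof rests on a bound
$$\dim Z\le\lambda_2\Delta+\lambda_1\sqrt{\Delta}+\lambda_0,
\qquad \lambda_2<2r,$$
for complete subvarieties $Z\subset\M^\circ$. In rank two he obtained
$\lambda_2=23/6$, see [O2, \S1]. Such a bound forces large closed subsets of
$\M$ to meet the boundary, where one can argue by induction on $\Delta$. The
same strategy was used for quintic surfaces in [Ni] and [MS].

O'Grady asked in [O1] for the maximal dimension of a closed subset of $\M$ that
misses the boundary. His examples, which are Grassmannians of elementary
transformations, have dimension about $(r-2)\Delta$ and give nothing in rank
two. In 2001, Anghel [An] constructed complete subvarieties in rank two, but
they contain singular sheaves, and he left open the existence of comparable
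families of bundles.

This paper determines the optimal $\lambda_2$ and $\lambda_1$ in rank two. Set
$$\kappa=\sqrt{\frac{(K\cdot H)^2}{H^2}-K^2},$$
which is real by the Hodge index theorem. We prove that for $r=2$ every
complete subvariety $Z\subset\M^\circ$ satisfies
$$\dim Z\le 2\Delta+\kappa\sqrt{\Delta}+c,$$
where $c$ depends only on $(S,H)$. Whenever $S$ has Picard number at least two,
and for any $H$, this is attained up to an additive constant for infinitely
many $\Delta$. So the threshold for meeting the boundary is asymptotically half
the dimension of the moduli space, in place of O'Grady's $23/24$.

We begin with the examples, which exist in every rank (section 1). The upper
bound starts from two ideas of O'Grady: the determinant bundle forces a large
family to have unstable restrictions to a curve $D$, and these can be used to
make elementary transformations (sections 2 and 3). In his argument the degree
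of $D$ grows like $\sqrt\Delta$. We keep $D$ fixed and pass to the locus $T$
where the instability takes its largest value $e$. This costs $e+O(1)$
dimensions (section 4). We then exchange the roles of $S$ and $T$, and regard
the family as a family of bundles on $T$ parametrised by $S$. A vanishing
theorem on $T$ splits it at the points of $D$ and spreads one summand over $S$
(section 5). This step is in the spirit of the splitting theorem of Barth and
Van de Ven [BV]. Families with such a subsheaf can be bounded directly (section
6). Finally, an elementary transformation lowers $\Delta$ by about $e/2$, which
recovers the $e$ dimensions that were lost (section 7).

\vspace{3mm}

\noindent{\sc Conventions.} Varieties are irreducible and reduced. Replacing $H$
by a multiple changes neither $\M$ nor $\kappa$, so we assume that $H$ is very
ample and that the smooth curves in $|H|$ have genus $g\ge2$. The degree of a
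sheaf on $S$ is $c_1\cdot H$. The constants implied by $O(1)$ depend only on
$(S,H)$, and in section 1 on $r$. We write line bundles additively when
convenient, and $\PP(V)$ is the space of lines in $V$.

For a real numerical class $\alpha$, set $d(\alpha)=\alpha\cdot H/\sqrt{H^2}$
and let $\alpha^\perp$ be its component orthogonal to $H$. The intersection form
is negative definite on $H^\perp$, and we put
$|\alpha^\perp|=\sqrt{-(\alpha^\perp)^2}$. Thus
$$\alpha^2=d(\alpha)^2-|\alpha^\perp|^2,\qquad \kappa=|K^\perp|,\qquad
|\alpha^\perp\cdot K|\le\kappa\,|\alpha^\perp|.$$

\sect{1. Large complete families}

Our examples are projective spaces of extensions, of the kind that appear when
the polarisation crosses a wall [Q]. We choose the degrees so that all members
are stable for the one given $H$.

\begin{stat}{Theorem 1.1}
Suppose that $S$ has Picard number at least two, and let $r\ge2$. There is a
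determinant $\Lambda$ such that, for infinitely many $\Delta$, the space
$\M^\circ$ contains a complete variety of slope stable bundles of dimension at
least
$$r\Delta+\sqrt{\tfrac{r(r-1)}{2}}\;\kappa\sqrt{\Delta}-O(1).$$
\end{stat}

\begin{pf}
Let $\Lambda$ be a line bundle of the least positive degree $m$. Let $F$ be a
slope stable bundle of rank $r-1$ with trivial determinant. We take $F=\cO_S$ if
$r=2$, and otherwise use [HL, Thm.\thinspace 5.2.5]. Choose a divisor $\eta$
with $\eta\cdot H=0$ which is not numerically trivial. If $\kappa>0$, take it
numerically equal to a positive multiple of $K^\perp$. In either case
$\eta\cdot K=-\kappa|\eta|$. For $n>0$ consider nonsplit extensions
$$0\to F_n\to E\to \Lambda_n\to0,\qquad F_n=F(-n\eta),\quad
\Lambda_n=\Lambda((r-1)n\eta).$$
Each $E$ is locally free with determinant $\Lambda$.

Suppose that $E'\subset E$ has rank less than $r$ and slope at least $m/r$. Its
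degree is positive, hence at least $m$. Now $E'\cap F_n$ has degree at most $0$
and the image of $E'$ in $\Lambda_n$ has degree at most $m$, so both bounds are
attained. Since $F_n$ is stable and $E'\cap F_n$ has rank less than $r-1$, we
get $E'\cap F_n=0$. Then $E'$ splits the extension away from a finite set, and
hence everywhere. This contradiction shows that $E$ is slope stable.

Put $\xi=\Lambda+rn\eta$, so that the extensions are parametrised by
$H^1(F(-\xi))$. The bundle $F^\vee$ embeds in a sum of copies of some
$\cO_S(aH)$, and effective divisors of a given degree lie in finitely many
numerical classes. So $\Hom(F_n,\Lambda_n)=H^0(F^\vee(\xi))=0$ for large $n$.
An isomorphism between two of our bundles then preserves $F_n$. As $F$ is
simple, the morphism $\PP(H^1(F(-\xi)))\to\M^\circ$ is injective.

We have $\Delta=c_2(F)-\frac{r-1}{2r}\xi^2$, and therefore
$\sqrt\Delta=\sqrt{r(r-1)/2}\;n|\eta|+O(1)$. By Riemann--Roch,
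$$h^1(F(-\xi))\ge-\tfrac{r-1}{2}(\xi^2+\xi\cdot K)-O(1)
\ge r\Delta+\tfrac{r(r-1)}{2}\,n\kappa|\eta|-O(1),$$
which is the stated estimate.
\end{pf}

From now on $r=2$.

\sect{2. Instability along a curve}

Elementary transformations do not preserve semistability, so we keep track of
the defect.

\vspace{3mm}

\noindent{\sc Definition.} A rank two bundle $E$ on $S$ is
{\em $b$-semistable} if every invertible subsheaf $A\subset E$ satisfies
$(c_1(E)-2A)\cdot H\ge-bH^2$. For a rank two bundle $V$ on a smooth projective
curve, $e(V)$ is the maximum of $2\deg L-\deg V$ over invertible subsheaves
$L\subset V$.

\vspace{3mm}

Both notions are unchanged by twisting. The $0$-semistable bundles are the slope
semistable ones, and $V$ is unstable exactly when $e(V)>0$. A saturated
invertible subsheaf $A\subset E$ gives a line bundle $B$ and a finite scheme
$W$, of length $\ell$, such that
$$0\to A\to E\to I_W\otimes B\to0,\qquad
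\Delta(E)=\ell-\tfrac14(B-A)^2.\eqno(1)$$

\begin{stat}{Lemma 2.1}
If $E$ is $b$-semistable with $b\ge0$, then $\Delta(E)\ge-b^2H^2/4$.
\end{stat}

\begin{pf}
If $E$ is slope semistable, then $\Delta(E)\ge0$ by Bogomolov's inequality
[HL, Thm.\thinspace 3.4.1]. Otherwise there is a sequence (1) with
$-bH^2\le(B-A)\cdot H<0$, and the Hodge index theorem gives $(B-A)^2\le b^2H^2$.
\end{pf}

\begin{stat}{Lemma 2.2}
Let $E$ be $b$-semistable with $b\ge0$, and let $C\in|H|$ be smooth. Let
$L\subset E|_C$ be a line subbundle with quotient $L'$, and put
$e=\deg L-\deg L'$. Then the bundle $F=\ker(E\to L')$ is $(b+1)$-semistable and
$$\Delta(F)=\Delta(E)-e/2-H^2/4.$$
Consequently $e(E|_C)\le2\Delta(E)+b(b+2)H^2/2$.
\end{stat}

\begin{pf}
We have $c_1(F)=c_1(E)-H$ and $c_2(F)=c_2(E)-c_1(E)\cdot H+\deg L'$, which gives
the formula. Every subsheaf of $F$ is a subsheaf of $E$, so $F$ is
$(b+1)$-semistable. Lemma 2.1 applied to $F$ gives the last claim.
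\end{pf}

\begin{stat}{Lemma 2.3}
Let $n\ge H^2$ be an integer. A line bundle of degree at most $n$ has
$h^0\le(n+1)^2$. A $1$-semistable bundle of degree at most $n$ has
$h^0\le2(n+1)^2$.
\end{stat}

\begin{pf}
For a line bundle $A$ and a smooth $C\in|H|$ we have
$h^0(A)\le\sum_{i=0}^n h^0(A(-iH)|_C)\le(n+1)^2$. If the rank two bundle has a
nonzero section, saturate it to get a sequence (1) with
$0\le A\cdot H\le(n+H^2)/2$. Then both $A$ and $B$ have degree at most $n$.
\end{pf}

\sect{3. The determinant class}

Let $T$ be a projective variety. A {\em family} over $T$ is a rank two bundle
$\cE$ on $S\times T$ whose members $E_t$ have isomorphic determinants. It
defines a numerical divisor class $\mu(\cE)$ on $T$. The degree of $\mu(\cE)$ on
a smooth projective curve $Y\to T$ is $\Delta(\cE|_{C\times Y})$, for any smooth
$C\in|H|$. The class does not depend on $C$, and it does not change when $\cE$
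is twisted by a line bundle on $T$. An exact sequence
$$0\to L_1\boxtimes P_1\to\cE|_{C\times T}\to L_2\boxtimes P_2\to0,$$
in which the $L_i$ and $P_i$ are line bundles, gives
$$\mu(\cE)\equiv\tfrac12(\deg L_1-\deg L_2)(P_2-P_1).\eqno(2)$$

\subsect{3.1 Two morphisms}

For a slope semistable sheaf $E$, let $\gr E$ be the sum of the torsion free
slope stable factors of a Jordan--H\"older filtration. Let $z(E)$ be the
$0$-cycle of the finite length sheaf $(\gr E)^{\vee\vee}/\gr E$. Neither
$(\gr E)^{\vee\vee}$ nor $z(E)$ depends on the filtration. We need the following
results of Le Potier and Li, and of Drezet and Narasimhan. The identification of
their line bundles with $\mu$ is by Grothendieck--Riemann--Roch, see
[O2, (1-12) and (1-15)].

\begin{stat}{Theorem} {\rm([LP], [Li]; see [HL, \S8.2])}
There is a morphism $\gamma$ from $\M$ to a projective space with these
properties. For every family $\cE$ of semistable bundles belonging to $\M$, the
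pull-back of $\gamma^*\cO(1)$ to the base is numerically a positive multiple of
$\mu(\cE)$. Moreover, $\gamma[E]=\gamma[E']$ if and only if
$(\gr E)^{\vee\vee}\simeq(\gr E')^{\vee\vee}$ and $z(E)=z(E')$.
\end{stat}

\begin{stat}{Theorem} {\rm[DN]}
Let $C\in|H|$ be smooth. The moduli space $U_C$ of semistable rank two bundles
on $C$ with a fixed determinant is projective of dimension $3g-3$. It has an
ample line bundle $\Theta$ whose pull-back is numerically a positive multiple of
$\mu(\cE)$, for every family $\cE$ all of whose members are semistable on $C$.
\end{stat}

\subsect{3.2 Families with semistable restrictions}

\begin{stat}{Lemma 3.1}
A variety $Y\subset\M^\circ$ which $\gamma$ maps to a point has dimension at
most $2\Delta+\kappa\sqrt\Delta+O(1)$.
\end{stat}

\begin{pf}
If $Y$ contains a slope stable bundle, it is a point. Otherwise every member has
a presentation (1) in which $\xi=B-A$ has degree $0$. The bundle $A\oplus B$ and
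the cycle of $W$ are the same for all members. So there are at most two choices
for the pair $(A,B)$. By Brian\c{c}on's theorem [Br], the schemes $W$ with a
given cycle of degree $\ell$ depend on at most $\ell$ parameters. Serre duality,
Riemann--Roch and Lemma 2.3 give
$$\dim\Ext^1(I_W\otimes B,A)=h^1(I_W(\xi+K))\le\ell+h^1(\xi+K)
\le\ell-\tfrac12(\xi^2+\xi\cdot K)+O(1).$$
Adding these and using (1), we get $\dim Y\le2\Delta-\frac12\xi\cdot K+O(1)$.
Finally, $\xi=\xi^\perp$ and $|\xi^\perp|^2=4(\Delta-\ell)\le4\Delta$, so
$-\frac12\xi\cdot K\le\kappa\sqrt\Delta$.
\end{pf}

\begin{stat}{Proposition 3.2}
Let $Z\subset\M^\circ$ be a complete variety and let $D\in|H|$ be smooth. If
every bundle belonging to $Z$ is semistable on $D$, then
$\dim Z\le2\Delta+\kappa\sqrt\Delta+O(1)$.
\end{stat}

\begin{pf}
Restriction defines a morphism $Z\to U_D$. Let $Y$ be a component of a nonempty
fibre, so that $\dim Y\ge\dim Z-(3g-3)$. By semistable reduction
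[HL, Thm.\thinspace 2.B.1], each curve in $Y$ is the image of a smooth
projective curve carrying a family $\cE$ of semistable sheaves. These sheaves
are locally free because $Y\subset\M^\circ$. Since $\Theta$ pulls back
trivially, $\mu(\cE)\equiv0$. So $\gamma$ contracts every curve in $Y$, and
Lemma 3.1 applies.
\end{pf}

\sect{4. The deepest stratum}

In this section we treat the families that have unstable restrictions. The
outcome is the following.

\begin{stat}{Proposition 4.1}
Let $Z\subset\M^\circ$ be a complete variety and let $D\in|H|$ be smooth.
Suppose that the maximum $e$ of $e(E|_D)$, over the bundles belonging to $Z$, is
positive. Then there are a normal projective variety $T$ with
$\dim T\ge\dim Z-(e+2g-1)$, a family $\cE$ over $T$ of bundles belonging to $Z$,
and an exact sequence
$$0\to L\boxtimes\cO_T\to\cE|_{D\times T}\to L'\boxtimes N\to0,\eqno(3)$$
where $\deg L-\deg L'=e$ and $N$ is ample on $T$.
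\end{stat}

The maximum exists by Lemma 2.2. We first construct $T$, and then prove that $N$
is ample.

\subsect{4.1 Codimension of the stratum}

\begin{stat}{Lemma 4.2}
Let $C\in|H|$ be smooth, let $X$ be a variety, and let $\mathcal V$ be a rank
two bundle on $C\times X$ whose members have isomorphic determinants. Suppose
that $e(V_x)\le e$ for all $x$, where $e>0$. Let $L$ be a line bundle on $C$
with $2\deg L-\deg V_x=e$. Then
$$X_L=\{x\in X:\Hom(L,V_x)\ne0\}$$
is closed, and each of its components has codimension at most $e+2g-1$. On the
normalisation $X'$ of a component there are line bundles $P$ and $N$ and an
exact sequence
$$0\to L\boxtimes\cO_{X'}\to\mathcal V\otimes P\to L'\boxtimes N\to0,
\qquad \deg L-\deg L'=e.$$
\end{stat}

\begin{pf}
We have $\chi(V_x\otimes L^{-1})=-(e+2g-2)$. Locally on $X$, the cohomology of
$V_x\otimes L^{-1}$ is computed by a map $\cO^a\to\cO^{a+e+2g-2}$, and $X_L$ is
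the zero set of its maximal minors. This gives the bound on the codimension.

For $x\in X_L$, a nonzero map $L\to V_x$ has no zeros, since $e(V_x)\le e$. Its
cokernel is $L'=\det V_x\otimes L^{-1}$, which has smaller degree than $L$.
Hence $\Hom(L,V_x)$ has dimension one. By Grauert's theorem these spaces form a
line bundle $P^{-1}$ on $X'$, and $L\boxtimes P^{-1}$ is a subbundle of
$\mathcal V$. The quotient has the stated form by the seesaw theorem.
\end{pf}

Choose a bundle $E$ belonging to $Z$ and a subbundle $L\subset E|_D$ which
realise the maximum $e$. Let $Z_L\subset Z$ be the set of points represented by
a bundle $E'$ with $\Hom(L,E'|_D)\ne0$. The space $\M$ is a good quotient of an
open subset of a Quot scheme, and $Z_L$ is the image of a closed invariant set.
So $Z_L$ is closed in $Z$. A strictly semistable bundle belonging to $\M^\circ$
is an extension of two line bundles of equal degree, and is therefore semistable
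on $D$. So $Z_L$ consists of stable points.

Over the stable locus, universal bundles exist locally in the \'etale topology,
and we apply Lemma 4.2 to them. Let $T$ be the normalisation of a component of
$Z_L$. It is projective and finite over $\M$, and $\dim T\ge\dim Z-(e+2g-1)$.
After twisting, each local family on $T$ comes with an embedding of
$L\boxtimes\cO$ in its restriction to $D$. Stable bundles are simple, so a
bundle together with such an embedding has no automorphisms. The local families
therefore descend to a family $\cE$ over $T$ with a sequence (3).

\subsect{4.2 Positivity on the stratum}

\begin{stat}{Lemma 4.3}
The line bundle $N$ in {\rm(3)} is ample.
\end{stat}

\begin{pf}
By (2), $\mu(\cE)\equiv\frac e2N$. So it suffices to show that $\gamma$
contracts no curve of $T$. Suppose that it contracts one, and let $Y$ be its
normalisation. Then $\deg N|_Y=0$. We show that all $E_y$, $y\in Y$, are
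isomorphic, which contradicts the finiteness of $T\to\M$.

This is clear if some $E_y$ is slope stable. Otherwise
$(\gr E_y)^{\vee\vee}\simeq A\oplus B$ for fixed line bundles of equal degree,
and $z(E_y)$ is a fixed cycle, with support $\Sigma$. The closed sets where
$\Hom(A,E_y)\ne0$ and where $\Hom(B,E_y)\ne0$ cover $Y$, so we may assume that
the first is all of $Y$. By semistability, a nonzero map $A\to E_y$ is
saturated. It gives a sequence (1) with $W_y$ supported on $\Sigma$. The scheme
$W_y$ is not empty, because $E_y|_D$ is unstable. Hence
$\Hom(A,I_{W_y}\otimes B)=0$ and $\dim\Hom(A,E_y)=1$.

By Grauert's theorem there are a line bundle $P$ on $Y$ and a map
$A\boxtimes P\to\cE$ which is nonzero on every $E_y$. On $D\times Y$ it factors
through $L\boxtimes\cO_Y$, since $A\cdot H>\deg L'$. Restricting to
$\{x\}\times Y$ with $x\in D\setminus\Sigma$, we see that $P\simeq\cO_Y$. The
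Koszul complex now gives
$$0\to A\boxtimes\cO_Y\to\cE\to I_{\cW}\otimes(B\boxtimes N)\to0,$$
where $\cW$ is a local complete intersection, finite and flat over $Y$.

Let $V$ be the direct image of $\cO_{\cW}$ on $Y$. There is a finite subscheme
$\Sigma'\subset S$ with $\cW\subset\Sigma'\times Y$, so $V$ is a quotient of the
trivial bundle $H^0(\cO_{\Sigma'})\otimes\cO_Y$. Every line bundle on $\Sigma'$
is trivial, so adjunction gives
$$\omega_{\cW/Y}\simeq\big((K+B-A)\boxtimes N\big)|_{\cW}\simeq N|_{\cW}.$$
By duality for $\cW\to Y$ we get $V^\vee\simeq V\otimes N$, and so $\deg V=0$.
Hence the map from $Y$ to the Grassmannian of quotients of $H^0(\cO_{\Sigma'})$
is constant, that is, $\cW=W\times Y$.

The classes of the extensions $E_y$ now form a section of
$\Ext^1(I_W\otimes B,A)\otimes N^{-1}$. It has no zeros, because $E_y$ is
locally free and $W$ is not empty. The resulting map from $Y$ to
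$\PP(\Ext^1(I_W\otimes B,A))$ has degree $0$, so it is constant, and all $E_y$
are isomorphic.
\end{pf}

This completes the proof of Proposition 4.1.

\sect{5. Extending a subbundle off the curve}

Here $S$ plays the part of the parameter space. For $x\in S$, write $\cE_x$ for
the restriction of $\cE$ to $\{x\}\times T$. We use Mumford's form of the
Kodaira vanishing theorem.

\begin{stat}{Theorem} {\rm[Mu]}
If $T$ is a normal complex projective variety of dimension at least two and $N$
is ample on $T$, then $H^1(T,N^{-1})=0$.
\end{stat}

No stability hypothesis is needed in the next statement.

\begin{stat}{Proposition 5.1}
Let $T$ be a normal projective variety of dimension at least two, let $\cE$ be a
family over $T$, and let $C\in|H|$ be smooth. Suppose that
$$0\to L\boxtimes\cO_T\to\cE|_{C\times T}\to L'\boxtimes N\to0$$
is exact, with $N$ ample. Then there are a line bundle $A$ on $S$ and a map
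$s\colon A\boxtimes N\to\cE$ whose zero set is $\Sigma\times T$, for a finite,
possibly empty, set $\Sigma\subset S\setminus C$. On $C\times T$, the composite
$A|_C\boxtimes N\to L'\boxtimes N$ is an isomorphism.
\end{stat}

\begin{pf}
For every $x\in S$ we have $\det\cE_x\equiv N$. Call a line subbundle
$P\subset\cE_x$ {\em positive} if $\cE_x/P$ is numerically trivial, that is, if
$P\equiv N$. If $P$ and $P'$ are both positive, the map $P\to\cE_x/P'$ is a
section of the inverse of an ample bundle. It vanishes, so $P=P'$.

The pairs $(x,P)$ with $P$ positive form an open subscheme $Q$ of the Quot
scheme of $\cE$ relative to the projection $S\times T\to S$. The relative
tangent space of $Q\to S$ at $(x,P)$ is $H^0(T,P^{-1}\otimes(\cE_x/P))$, and the
obstructions lie in the corresponding $H^1$, see [HL, Prop.\thinspace 2.2.7].
Both groups vanish, the second by Mumford's theorem. So $Q\to S$ is \'etale. It
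is also injective, and is therefore an isomorphism onto an open set
$U\subset S$.

For $x\in C$, the bundle $\cE_x$ is an extension of $N$ by $\cO_T$. It splits by
Mumford's theorem, and the image of the splitting is positive. So $C\subset U$.
Since $C$ is ample, $S\setminus U$ is finite.

Let $\mathcal P\subset\cE|_{U\times T}$ be the universal positive subbundle. As
$T$ is normal, each component of its Picard scheme is isomorphic to an abelian
variety. So the map $x\mapsto[\mathcal P_x]$ extends to a morphism on $S$. It
takes the constant value $[N]$ on $C$. The pull-back of an ample class is then
nef and has degree $0$ on $C$, so it is numerically trivial by the Hodge index
theorem, and the morphism is constant. By the seesaw theorem
$\mathcal P\simeq A\boxtimes N$, for a line bundle $A$ on $U$.

Extend $A$ to $S$. Since $S\times T$ is normal, the inclusion of $\mathcal P$
extends to a map $s\colon A\boxtimes N\to\cE$. Each component of its zero set
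has codimension at most two and lies in $(S\setminus U)\times T$, so it has the
form $\{x\}\times T$. The last claim holds because $\mathcal P_x$ splits the
extension for every $x\in C$.
\end{pf}

\sect{6. Families of extensions}

We now bound the families that have a subsheaf as in Proposition 5.1. The
following hypotheses and notation remain in force throughout the section.

\begin{stat}{Theorem 6.1}
Let $T$ be a normal projective variety with an ample line bundle $N$. Let $\cF$
be a family of $1$-semistable bundles over $T$ with
$\det\cF\simeq(A\otimes B)\boxtimes N$, where $\xi=B-A$ satisfies
$\xi\cdot H>H^2$. Suppose that there is a map $s\colon A\boxtimes N\to\cF$ whose
zero set is $\Sigma\times T$, with $\Sigma$ finite. Put
$\Delta'=\Delta(F_t)+H^2/4$. Then
$$\dim T\le2\Delta'+\kappa\sqrt{\Delta'}+O(1).$$
\end{stat}

Note that $\Delta'\ge0$ by Lemma 2.1. The theorem follows from Lemmas 6.2 and
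6.4.

\subsect{6.1 When the section has zeros}

We repeat the construction of sections 4 and 5 on a second curve, chosen to pass
through a zero of $s$.

\begin{stat}{Lemma 6.2}
If $\Sigma$ is not empty, then $\dim T\le\max\{3g-3,\ 2\Delta'+H^2+2g\}$.
\end{stat}

\begin{pf}
Applying (2) on a smooth curve that misses $\Sigma$, we get
$\mu(\cF)\equiv\frac12(\xi\cdot H)N$, which is ample. Choose $x\in\Sigma$ and a
smooth $C\in|H|$ through $x$. If every $F_t|_C$ is semistable, then $\Theta$
pulls back to an ample bundle. So $T\to U_C$ is finite and $\dim T\le3g-3$.

Otherwise $e'=\max_t e(F_t|_C)$ is positive, and Lemma 2.2 gives
$e'\le2\Delta'+H^2$. By Lemma 4.2 there is a normal projective variety $T'$,
finite over $T$, with $\dim T'\ge\dim T-(e'+2g-1)$ and an exact sequence
$$0\to L_1\boxtimes\cO_{T'}\to(\cF\otimes P)|_{C\times T'}
\to L_1'\boxtimes N'\to0.$$
Here $P$ is a line bundle on $T'$, and taking determinants gives
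$N'\simeq N\otimes P^2$. By (2) we have $\frac{e'}2N'\equiv\mu(\cF)|_{T'}$, so
$N'$ is ample. It remains to show that $\dim T'\le1$.

Suppose that $\dim T'\ge2$. Proposition 5.1 gives a map
$s'\colon A'\boxtimes(N'\otimes P^{-1})\to\cF$ on $S\times T'$ with no zeros on
$C\times T'$. On each $\{y\}\times T'$, the product $s\wedge s'$ is a section of
$P\otimes N'^{-1}$. The square of this bundle is $(N\otimes N')^{-1}$, so
$s\wedge s'=0$. Thus, locally near $\{x\}\times T'$, the section $s$ is the
product of a function with the nowhere vanishing section $s'$. Its zero set
there is cut out by one equation. But that zero set is $\{x\}\times T'$, which
has codimension two, a contradiction.
\end{pf}

\subsect{6.2 When the section has no zeros}

If $\Sigma$ is empty, we have
$$0\to A\boxtimes N\to\cF\to B\boxtimes\cO_T\to0,\qquad
\Delta(F_t)=-\xi^2/4.\eqno(4)$$
Counting all such extensions is not enough. When $\xi$ has large degree,
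$h^1(-\xi)$ can be much larger than $2\Delta'$. So we also use the fact that the
subsheaves $B(-\Gamma)$ of large degree do not lift to $F_t$. The next lemma
chooses $\Gamma$.

\begin{stat}{Lemma 6.3}
There is a constant $\tau$, depending only on $(S,H)$, with the following
property. For each line bundle $\xi$ with $\xi\cdot H>H^2$ there is a line
bundle $\Gamma$ with $H^0(\Gamma)\ne0$ such that $\zeta=\xi-2\Gamma$ satisfies
$$\zeta\cdot H>H^2,\qquad d(\zeta)\le\tau,\qquad
|\zeta^\perp|^2\le\max\{-\xi^2,0\}+\tau^2.$$
\end{stat}

\begin{pf}
Use the norm $\|\alpha\|=|d(\alpha)|+|\alpha^\perp|$. Choose $\delta>0$ such
that every real class is within $\delta$ of the class of a line bundle. Next,
choose $\delta'>0$ such that every line bundle with
$d(\Gamma)-|\Gamma^\perp|\ge\delta'$ has a nonzero section. Any large $\delta'$
will do, since then $K-\Gamma$ has negative degree, so that $h^2(\Gamma)=0$, and
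$$\chi(\Gamma)=\chi(\cO_S)-\tfrac18K^2+\tfrac12(\Gamma-\tfrac12K)^2
\ge\chi(\cO_S)-\tfrac18K^2+\tfrac12(\delta'-\tfrac12\|K\|)^2>0.$$
Put $u=\sqrt{H^2}$, $\beta=u+5\delta+2\delta'$ and $\tau=\beta+2\delta$. Write
$a=d(\xi)$ and $w=|\xi^\perp|$, so that $-\xi^2=w^2-a^2$.

If $a\le\tau$, take $\Gamma$ trivial. If $a>\tau$, put
$v=\max\{0,w-a+\beta\}$, so that $v\le w$. Let $\zeta_0$ be the real class with
$d(\zeta_0)=u+3\delta$ for which $\zeta_0^\perp$ is the nonnegative multiple of
$\xi^\perp$ of length $v$. The class $\Gamma_0=(\xi-\zeta_0)/2$ satisfies
$$d(\Gamma_0)-|\Gamma_0^\perp|=\tfrac12(a-u-3\delta-w+v)
\ge\tfrac12(\beta-u-3\delta)=\delta+\delta'.$$
Let $\Gamma$ be a line bundle within $\delta$ of $\Gamma_0$. Then
$H^0(\Gamma)\ne0$ and $\|\zeta-\zeta_0\|\le2\delta$. Hence
$$u<d(\zeta)\le\tau,\qquad|\zeta^\perp|\le v+2\delta\le\max\{0,w-a\}+\tau.$$
This suffices if $w\le a$. If $w>a$, then $a>\tau$ gives
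$$(w-a+\tau)^2=(w-a)(w-a+2\tau)+\tau^2\le w^2-a^2+\tau^2,$$
as required.
\end{pf}

\begin{stat}{Lemma 6.4}
If $\Sigma$ is empty, then $\dim T\le2\Delta'+\kappa\sqrt{\Delta'}+O(1)$.
\end{stat}

\begin{pf}
Take $\Gamma$ and $\zeta$ from Lemma 6.3, and put $G_t=F_t(\Gamma-B)$. Then
$c_1(G_t)=-\zeta$, and (4) gives
$$0\to\cO_S(\Gamma-\xi)\to G_t\to\cO_S(\Gamma)\to0.$$
The bundle $G_t$ is $1$-semistable of degree less than $-H^2$, so $H^0(G_t)=0$.
Therefore the sequence
$$0\to H^0(\Gamma)\to H^1(\Gamma-\xi)\to H^1(G_t)\eqno(5)$$
is exact for every $t$.

We now argue as in Hopf's lemma on bilinear maps. By (4), the connecting maps in
(5) form a homomorphism $H^0(\Gamma)\otimes\cO_T\to H^1(\Gamma-\xi)\otimes N$
which is injective at every point. It defines a morphism
$$\PP(H^0(\Gamma))\times T\to\PP(H^1(\Gamma-\xi))$$
under which $\cO(1)$ pulls back to the ample bundle $\cO(1)\boxtimes N$. This
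morphism is finite, and so
$$\dim T\le h^1(\Gamma-\xi)-h^0(\Gamma)\le h^1(G_t).$$

By Serre duality, $h^2(G_t)=h^0(G_t(\zeta+K))$. The bundle $G_t(\zeta+K)$ is
$1$-semistable and its degree $(\zeta+2K)\cdot H$ is bounded. So Lemma 2.3 gives
$h^2(G_t)=O(1)$, and Riemann--Roch gives
$$h^1(G_t)=\Delta(F_t)-\tfrac14\zeta^2-\tfrac12\zeta\cdot K+O(1)
\le\Delta'+\tfrac14|\zeta^\perp|^2+\tfrac12\kappa|\zeta^\perp|+O(1).$$
By (4) and Lemma 6.3 we have $|\zeta^\perp|^2\le4\Delta'+\tau^2$, and the lemma
follows.
\end{pf}

\sect{7. Proof of the bound}

\begin{stat}{Theorem 7.1}
For each polarised surface $(S,H)$ there is a constant $c$ with the following
property. In rank two, for any determinant and any discriminant $\Delta$, every
complete subvariety $Z\subset\M^\circ$ satisfies
$$\dim Z\le2\Delta+\kappa\sqrt\Delta+c.$$
\end{stat}

\begin{pf}
Fix a smooth $D\in|H|$, and let $e$ be the maximum of $e(E|_D)$ over the bundles
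belonging to $Z$. If $e\le0$, apply Proposition 3.2. Otherwise $0<e\le2\Delta$
by Lemma 2.2. Proposition 4.1 provides $T$, $\cE$ and the sequence (3), with $N$
ample and
$$\dim Z\le\dim T+e+2g-1.\eqno(6)$$
If $\dim T\le1$, this gives $\dim Z\le2\Delta+2g$. So assume that $\dim T\ge2$.
Let $s\colon A_0\boxtimes N\to\cE$ be the map given by Proposition 5.1, with
zero set $\Sigma\times T$.

Define
$$\cF=\ker\big(\cE\to L'\boxtimes N\big).$$
Near a point of $D\times T$, the bundle $\cE$ has a basis consisting of $s$ and
a lift $\sigma$ of a generator of $L\boxtimes\cO_T$. If $f$ is a local equation
of $D$, then $fs$ and $\sigma$ form a basis of $\cF$. So $\cF$ is locally free,
and its members are the elementary transforms of the $E_t$. With $A=A_0(-D)$,
the map $s$ induces a map $A\boxtimes N\to\cF$ whose zero set is again
$\Sigma\times T$.

By Lemma 2.2, each $F_t$ is $1$-semistable and
$$\Delta'=\Delta(F_t)+H^2/4=\Delta-e/2.$$
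By (3) and the seesaw theorem, $\det\cF\simeq(A\otimes B)\boxtimes N$ with
$B=\Lambda\otimes A_0^{-1}$. Since $A_0|_D\simeq L'$ and $B|_D\simeq L$, we have
$(B-A)\cdot H=e+H^2>H^2$. Theorem 6.1 therefore applies, and gives
$$\dim T\le2\Delta-e+\kappa\sqrt{\Delta}+O(1).$$
The terms in $e$ cancel when this is substituted into (6).
\end{pf}

\begin{stat}{Corollary 7.2}
In rank two, O'Grady's bound holds on every polarised surface with
$\lambda_2=2$ and $\lambda_1=\kappa$. If the Picard number is at least two, it
fails for every $\lambda_2<2$, and for $\lambda_2=2$ it fails for every
$\lambda_1<\kappa$.
\end{stat}

\begin{pf}
Combine Theorem 7.1 with the case $r=2$ of Theorem 1.1.
\end{pf}

\begin{stat}{Corollary 7.3}
Suppose that $K$ is numerically a multiple of $H$, possibly zero. There is a
constant $c'$, depending only on $(S,H)$, such that in rank two a closed subset
of $\M$ meets the boundary whenever its dimension exceeds half the expected
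dimension of $\M$ by more than $c'$.
\end{stat}

\begin{pf}
Here $\kappa=0$, and the expected dimension is $4\Delta-3\chi(\cO_S)$.
\end{pf}

\noindent{\sc Remark.} Two questions are not settled here. For surfaces of
Picard number one Theorem 7.1 holds, but we do not know whether it is sharp. For
$r\ge3$, Theorem 1.1 shows that a coefficient valid on all surfaces must satisfy
$\lambda_2\ge r$, but we prove no matching upper bound.

\vspace{6mm}

\centerline{\large\bf References}

\vspace{4mm}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2.5mm}

[An] Anghel, C. {\em Complete subvarieties in moduli spaces of rank 2 stables
sheaves on smooth projective curves and surfaces}, arXiv:math/0104078

[BV] Barth, W. -- Van de Ven, A. {\em A decomposability criterion for algebraic
2-bundles on projective spaces}, Invent. Math. {\bf 25} (1974) 91--106

[Br] Brian\c{c}on, J. {\em Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$},
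Invent. Math. {\bf 41} (1977) 45--89

[Do] Donaldson, S. K. {\em Polynomial invariants for smooth four-manifolds},
Topology {\bf 29} (1990) 257--315

[DN] Drezet, J.-M. -- Narasimhan, M. S. {\em Groupe de Picard des vari\'et\'es
de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent.
Math. {\bf 97} (1989) 53--94

[GL] Gieseker, D. -- Li, J. {\em Moduli of high rank vector bundles over
surfaces}, J. Amer. Math. Soc. {\bf 9} (1996) 107--151

[HL] Huybrechts, D. -- Lehn, M. {\em The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press (2010)

[LP] Le Potier, J. {\em Fibr\'e d\'eterminant et courbes de saut sur les
surfaces alg\'ebriques}, in Complex projective geometry, London Math. Soc.
Lecture Note Ser. {\bf 179} (1992) 213--240

[Li] Li, J. {\em Algebraic geometric interpretation of Donaldson's polynomial
invariants}, J. Diff. Geom. {\bf 37} (1993) 417--466

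[MS] Mestrano, N. -- Simpson, C. {\em Irreducibility of the moduli space of
stable vector bundles of rank two and odd degree on a very general quintic
surface}, Pacific J. Math. {\bf 293} (2018) 121--172

[Mu] Mumford, D. {\em Pathologies III}, Amer. J. Math. {\bf 89} (1967) 94--104

[Ni] Nijsse, P. {\em The irreducibility of the moduli space of stable vector
bundles of rank 2 on a quintic in $\PP^3$}, arXiv:alg-geom/9503012

[O1] O'Grady, K. G. {\em Moduli of vector bundles on projective surfaces: some
basic results}, Invent. Math. {\bf 123} (1996) 141--207, arXiv:alg-geom/9404004

[O2] O'Grady, K. G. {\em Moduli of vector-bundles on surfaces}, in Algebraic
geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997)
101--126, arXiv:alg-geom/9609015

[Q] Qin, Z. {\em Equivalence classes of polarizations and moduli spaces of
sheaves}, J. Diff. Geom. {\bf 37} (1993) 397--415

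\endgroup

\end{document}
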